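\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\K{{\cal K}}
\def\head#1{\medskip\noindent{\bf #1}}

\title{Integrability of close encounters in the spatial restricted three--body problem on balls of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Cardin and Guzzo found a complete integral of the Hamilton-Jacobi equation of the Kustaanheimo-Stiefel Hamiltonian in a ball of unspecified radius around a collision. We construct one in a ball whose radius is optimal up to an absolute factor, for every mass ratio $\mu$ and every energy. For fast encounters this radius does not shrink with $\mu$. The construction requires adding to the Hamiltonian a multiple of the bilinear form, which does not change the physical motions. Without this change the optimal radius is of order $1/\log(1/\mu)$, while the Taylor series of the complete integral converges only up to distances $O(\mu)$. We also represent whole encounters by uniformly convergent series, and obtain five analytic first integrals in an explicit domain.
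\end{abstract}

\section{Introduction}

\noindent{\bf A.} {\it Motivations.} The passage of a small body near a planet can be integrated exactly in the circular restricted three-body problem. Levi-Civita \cite{LC} did this in the plane, and Cardin and Guzzo \cite{CG} in space, by solving the Hamilton-Jacobi equation of the regularized Hamiltonian near the collision. The radius of the ball where the solution of \cite{CG} exists depends on the mass $\mu$ of the planet and on the energy, and is not estimated. However, the encounters of interest are transits through the Hill sphere, of radius $r_H=(\mu/3)^{1/3}$, and the region between the two spheres is left in \cite{CG} to perturbation methods. In this paper we determine how far the exact integration extends.

Fast encounters have also been studied through the hyperbolic equilibrium of the regularized Hamiltonian. Henrard \cite{Hen} and Guzzo \cite{G} use Birkhoff normal forms in the planar problem; those of \cite{G} have arbitrary finite order, and represent the motions up to a remainder. Estimates of near-collision passages for small $\mu$ are basic in the theory of second species and collision orbits, see \cite{FNS,BM,BN,GKZ}. These works do not provide a complete integral or first integrals of the spatial problem.

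Let $\mu\in(0,1)$ be the mass of the encountered body, which may be either of the two primaries. In the rotating frame centered at this body, with $q=(X,Y,Z)$, $r=|q|$ and momenta $P$, the Hamiltonian is
$$
H={|P|^2\over2}-(XP_Y-YP_X)-{\mu\over r}-T(q)-c_\mu ,
$$
$$
T(q)=(1-\mu)\Big({1\over|q+(1,0,0)|}-1+X\Big),\qquad c_\mu=(1-\mu)+{(1-\mu)^2\over2}.
$$
For a value $E$ of $H$ we put $E_\mu=E+c_\mu$. The encounters with $E_\mu>0$ are called fast.

\medskip\noindent{\bf B.} {\it Statement of the main results.} The Kustaanheimo-Stiefel (KS) map \cite{KS} $q=\pi(u)$, $u\in\R^4$, is defined by
$$
(\pi(u),0)=A(u)u,\qquad
A(u)=\begin{pmatrix}u_1&-u_2&-u_3&u_4\\u_2&u_1&-u_4&-u_3\\u_3&u_4&u_1&u_2\\u_4&-u_3&u_2&-u_1\end{pmatrix},
$$
and $r=|u|^2$. Let
$$
Ju=(-u_2,u_1,-u_4,u_3),\quad \Omega u=(-u_4,u_3,-u_2,u_1),\quad Qu=(u_3,u_4,u_1,u_2),
$$
so that $Z=u\cdot Qu$, and let $l(u,U)=u\cdot\Omega U$ be the bilinear form. For $\theta\in\{0,1\}$ we consider
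\begin{equation}\label{K}
\K_\theta={|U|^2\over8}-U\cdot a(u)-|u|^2\big(E_\mu+T(\pi(u))\big)-\mu,\qquad
a(u)={|u|^2Ju-\theta Z\,\Omega u\over2}.
\end{equation}
The function $\K_1$ is the KS Hamiltonian of \cite{CG}, and $\K_0=\K_1+\frac12Zl$. On the set $\K_\theta=l=0$ the two Hamiltonians describe the same motions of the three-body problem (Section 2).

By a {\it complete integral} in the ball $|u|^2<\rho$ we mean a real analytic function $W(u,\nu)$, defined for $u$ in that ball and $\nu$ in a neighbourhood of the unit sphere of $\R^4$, such that
\begin{equation}\label{HJ}
\K_\theta\Big(u,{\partial W\over\partial u}\Big)=\mu(|\nu|^2-1),\qquad \det{\partial^2W\over\partial u\,\partial\nu}\ne0 .
\end{equation}
Theorem 1 of \cite{CG} states that $\K_1$ has a complete integral which is holomorphic in some complex ball $|u|<d$, with $d>0$ depending on $E$ and $\mu$.

Let $R_*$ be the unique positive root of $R_*^2=E_\mu+\mu/R_*$. With $x_\pm=\max(\pm x,0)$, set
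$$
R=\min(1,R_*),\qquad \Lambda=1+\log\big(1+(E_\mu)_+R/\mu\big).
$$
Up to a factor $2$, $R_*$ equals $\sqrt{E_\mu}+\mu^{1/3}$ if $E_\mu\ge0$, and $\min(\mu^{1/3},\mu/|E_\mu|)$ if $E_\mu<0$.

\head{Theorem 1.} {\it There is an absolute constant $c>0$ such that, for all $\mu\in(0,1)$, $E\in\R$ and $\theta\in\{0,1\}$, the Hamiltonian $\K_\theta$ has a complete integral $W_\theta$ defined for
$$
|u|^2<\rho_\theta,\quad {1\over2}<|\nu|^2<2,\qquad\hbox{where}\quad \rho_0=cR,\quad\rho_1={cR\over\Lambda}.
$$
It is jointly analytic in $(u,\nu,E,\mu)$, vanishes for $u\cdot\nu=0$, and satisfies $W_\theta=\sqrt{8\mu}\,\nu\cdot u+O(|u|^3)$ as $u\to0$. The equations
$$
U={\partial W_\theta\over\partial u},\qquad n={\partial W_\theta\over\partial\nu}
$$
define an analytic canonical diffeomorphism $(u,U)\mapsto(n,\nu)$ of the whole set $\{|u|^2<\rho_\theta,\ -\mu/2<\K_\theta<\mu\}$ onto its image, which conjugates $\K_\theta$ to $\mu(|\nu|^2-1)$. The function $W_1$ is the analytic continuation of the complete integral of \cite{CG}.}

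\medskip
Thus every motion in the ball is given by $\nu(s)=\nu(0)$, $n(s)=n(0)+2\mu\nu(0)s$, where $s$ is the regularized time. For fixed $E>-3/2$ and $\mu\to0$, the radius $\rho_0$ has a positive limit and $\rho_1$ is of order $1/\log(1/\mu)$. Both are then much larger than $r_H$.

Each orbit in these balls has exactly one pericentre, characterized by $u\cdot U=0$. The next result represents the encounter, from entrance to exit, in terms of the data at that point.

\head{Theorem 2.} {\it Let $z(s)=(u(s),U(s))$ be a solution of $\K_\theta$, $\theta\in\{0,1\}$, with $-\mu/2<\K_\theta<\mu$, $u(0)\cdot U(0)=0$ and $|u(0)|^2<cR$. Let $z^{(k)}(s)$ be the term of degree $2k+1$ in $z(0)$ of the Taylor expansion of the flow at the origin. As long as the solution stays in the ball $|u|^2<cR$, in the future and in the past, we have $z(s)=\sum_{k\ge0}z^{(k)}(s)$ and
$$
|u^{(k)}(s)|\le C\delta^k|u(s)|,\qquad |U^{(k)}(s)|\le C\delta^k|U(s)|,\qquad \delta={|u(s)|^2\over2cR}<{1\over2},
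$$
with $C$ absolute. The $z^{(k)}$ are polynomials in $z(0)$, $s$ and $\exp(\pm s\sqrt{E_\mu/2})$, computed by recursion.}

\medskip
The rate of convergence does not depend on $\mu$, on $E$, or on the distance of the pericentre. We next show that the radii in Theorem 1 have the right order, and that they are out of reach of Taylor series in $u$.

\head{Theorem 3.} {\it
\begin{itemize}
\item[(i)] For all $E,\mu,\theta$, the equation $\K_\theta(u,\partial W/\partial u)=0$ has no $C^1$ solution in a ball $|u|^2<\rho$ with $\rho>3R$.
\item[(ii)] For every $E>-3/2$ there is $B>0$ such that, for all sufficiently small $\mu$, $\K_1$ has no complete integral in the ball $|u|^2<B/\log(1/\mu)$.
\item[(iii)] If $E_\mu>\mu$ and $\nu=(0,1,0,0)$, the germ of $W_\theta(\cdot,\nu)$ at $0$ has no holomorphic extension to the complex ball $|u|^2<\mu/E_\mu$. In particular the radius $d$ of \cite{CG} satisfies $d^2<\mu/E_\mu$.
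\end{itemize}}

\noindent{\bf C.} {\it On the proofs.} We keep the Cauchy data of \cite{LC,CG}, but replace the Cauchy-Kowalevski theorem with the method of characteristics. The parameter $\nu$ turns out to be the direction of the KS momentum at the pericentre, and $W$ the action counted from there. The main point is to exclude caustics during a regularized time which may be of order $\log(1/\mu)$. The Kepler part of the problem helps only through a sign, since one of its curvatures vanishes as $\mu\to0$. We show that for $\K_0$ the Coriolis contribution to the curvature is controlled by the angular momentum, and has a bounded cumulative effect. For $\K_1$ there is one more term, whose effect grows linearly in $s$. It produces conjugate points on some orbits with $l\ne0$, and these cause the logarithm.

The use of the curvature of the regularized Jacobi metric in Coulomb scattering is due to Klein and Knauf \cite{KK}. Second variation formulas with a magnetic term are known in general, see \cite{As,AT}; we derive the one we need.

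\medskip\noindent{\bf D.} {\it Integrability in the Cartesian phase-space.} Theorem 2 of \cite{CG} gives three commuting first integrals near the collision set. We have not computed the constant $c$ above, but for the first integrals we can give a numerical domain:
$$
{\cal B}=\Big\{(q,P):\ 0<r<{1\over5},\quad 11r^2<3(H+c_\mu)+{\mu\over r}\Big\}.
$$
It contains all the states of energy $E$ with $0<r<\min(R/3,1/5)$.

\head{Theorem 4.} {\it There are analytic first integrals ${\cal N},{\cal D}:{\cal B}\to\R^3$, with $|{\cal D}|=1$ and ${\cal N}\cdot{\cal D}=0$, such that
\begin{equation}\label{e3}
\{{\cal N}_i,{\cal N}_j\}=\sum_k\epsilon_{ijk}{\cal N}_k,\quad\{{\cal N}_i,{\cal D}_j\}=\sum_k\epsilon_{ijk}{\cal D}_k,\quad\{{\cal D}_i,{\cal D}_j\}=0,
\end{equation}
and $(H,{\cal N},{\cal D})$ has rank five at every point of ${\cal B}$. In particular $H,|{\cal N}|^2,{\cal N}_Z$ are in involution, and independent on an open dense subset of ${\cal B}$.}

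\medskip
The integrals are the angular momentum and the direction of the position at the pericentre. Such quantities were used as local coordinates near a Coulomb singularity by Knauf \cite{Kn} and Knauf and Krapf \cite{KnKr}, and the idea is theirs. What Theorem 4 adds is the explicit domain for the three-body problem, uniform in $\mu$.

\medskip\noindent{\bf E.} {\it Astronomical consequences.} If $r_H\le1/5$ and $E_\mu\ge\frac83r_H^2$, the domain ${\cal B}$ contains all the states of energy $E$ with $0<r<r_H$. For the Sun-Jupiter ratio $\mu=9.54\cdot10^{-4}$, this holds whenever the Jacobi constant $-2E$ is at most $2.97$. For $-2E=2.7$, Theorem 4 applies up to $r=1/5$, which is almost $3r_H$. At the same energy, by Theorem 3(iii), the ball of holomorphy in \cite{CG} does not reach $r_H/10$.

\medskip
Section 2 contains the basic estimates and Section 3 the computation of the curvature. Theorems 1, 2, 3 and 4 are proved in Sections 4, 5, 6 and 7 respectively.

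\section{The KS Hamiltonians and their pericentres}

\noindent{\bf The two regularizations.} We have
$$
AA^T=r{\cal I},\qquad A(u)Ju=(-Y,X,0,-Z),\qquad A(u)\Omega u=(0,0,0,-r).
$$
Hence for $\theta=1$
\begin{equation}\label{a1}
4a(u)=2A(u)^T(-Y,X,0,0).
\end{equation}
This is the vector potential of \cite{CG}, and expanding the square in their Hamiltonian gives $\K_1$. By \cite[Sections 2 and 6]{CG}, the formulas
\begin{equation}\label{proj}
q=\pi(u),\qquad (P,0)={A(u)U\over2r},\qquad dt=r\,ds
\end{equation}
map the solutions of $\K_1$ with $\K_1=l=0$, $u\neq0$, onto the solutions of $H$ with energy $E$. The flow of $l$ is the circle action generated by $\Omega$ on $u$ and $U$. It preserves (\ref{proj}) and, since $J\Omega=\Omega J$, both Hamiltonians. On $l=0$ the vector fields of $\K_0$ and $\K_1$ differ by a multiple of that of $l$. So they project on the same motions.

\head{Newton's form.} On the level $\K_\theta=\mu(|\nu|^2-1)$, $\frac12<|\nu|^2<2$, we put
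$$
\alpha={\mu|\nu|^2\over2}>{\mu\over4},\quad\beta={E_\mu\over2},\quad V={rT\over4}+{|a|^2\over2},\quad N={\alpha+\beta r\over2}+V,
$$
and $F=\partial a-(\partial a)^T$, where $\partial a$ is the Jacobian matrix of $a$. With a prime for $d/ds$, Hamilton's equations give
\begin{equation}\label{newton}
u'={U\over4}-a,\qquad u''=\nabla N-Fu',\qquad w^2:=|u'|^2=2N .
\end{equation}
Since $u\cdot a=0$, we have $r'=\frac12u\cdot U$. For $r\le1/4$ and $j\le2$, the derivatives of order $j$ of $a$ and $V$ are $O(|u|^{3-j})$ and $O(|u|^{6-j})$ respectively.

In Sections 2--5, $C$ and the constants in $O(\cdot)$ are absolute. We work in the ball $r\le\eps R$, where $\eps$ is smaller than a suitable absolute constant. Define
$$
g=g(r)=\sqrt{\alpha+\beta_+r}.
$$
The equation for $R_*$ gives $r^3\le\eps^2rR_*^2\le\eps^2(\mu+(E_\mu)_+r)$ and $-E_\mu r\le\mu r/R_*\le\eps\mu$. Therefore
\begin{equation}\label{basic}
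r^{3/2}\le2\eps g,\qquad\beta_-r\le2\eps\alpha,\qquad|\beta|r\le g^2,\qquad w=(1+O(\eps))g .
\end{equation}
We will often use that $g$ and $r/g^2$ are nondecreasing functions of $r$. Reversing time amounts to changing the sign of $a$, which does not affect any estimate, so we give the estimates for $s\ge0$ only. We write $M=|u\wedge u'|$.

\head{Lemma 1.} {\it An orbit through a point of the ball leaves it in both time directions. In between it has exactly one point with $u\cdot U=0$, the pericentre, which depends analytically on the initial point and on $E,\mu$. Let $s=0$ at the pericentre, and let $r_0,g_0$ be the values of $r,g$ there. Then $r$ increases for $s\ge0$ and, with right-hand sides evaluated at time $s$,}
\begin{gather}
s\le2\sqrt{r/\alpha},\qquad\int_0^sg^2\le C\sqrt r\,g,\qquad\int_0^s{1\over g^2}\le{2\sqrt r\over g_0^2\,g},\label{I1}\\
\int_0^s{M+r^2\over g^2}\le C{r\over g^2},\qquad\int_0^s{\sqrt r\over g}\le C\Lambda{r\over g^2}.\label{I2}
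\end{gather}

\noindent{\bf Proof of Lemma 1.} By (\ref{newton}) and (\ref{basic}),
$$
r''=2w^2+2\beta r+O(r^3+r^{3/2}w)\ge g^2\ge\alpha .
$$
This proves the qualitative statements, the analyticity following from the implicit function theorem. It also gives $\int_0^sg^2\le r'\le2\sqrt r\,w$, and
$$
r'^2\ge2\int_{r_0}^rg(x)^2dx\ge(r-r_0)g^2 .
$$
So, for every function $f\ge0$,
\begin{equation}\label{subst}
\int_0^sf(r)\,ds\le\int_{r_0}^r{f(x)\,dx\over g(x)\sqrt{x-r_0}} .
\end{equation}
The choice $f=1$ bounds $s$. For $f=g^{-2}$ the right-hand side equals $2\sqrt{r-r_0}/(g_0^2g)$. This proves (\ref{I1}).

Next, $(u\wedge u')'=u\wedge(\nabla V-Fu')=O(r^{3/2}g)$, so (\ref{subst}) yields $M\le C(\sqrt{r_0}\,g_0+r^2)$. By (\ref{I1}),
$$
\sqrt{r_0}\,g_0\int_0^s g^{-2}\le2{\sqrt{r_0}\over g_0}{\sqrt r\over g}\le{2r\over g^2}.
$$
Since $r^2/g^3$ is nondecreasing, (\ref{subst}) gives $\int_0^sr^2/g^2\le2r^{5/2}/g^3\le4\eps r/g^2$. This proves the first bound in (\ref{I2}).

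For the second, apply (\ref{subst}) to $f=\sqrt r/g$. The part $x\le2r_0$ of the integral is at most $3r_0/g_0^2\le3r/g^2$. With $y=\beta_+r/\alpha\le(E_\mu)_+R/\mu$, the remaining part is at most
$$
\sqrt2\int_0^r{dx\over\alpha+\beta_+x}\le\sqrt2\,{r\over g^2}\big(1+\log(1+y)\big)\le\sqrt2\,\Lambda{r\over g^2}.
$$
\hfill$\square$

\section{The Hamilton-Jacobi equation: curvature along the characteristics}

Fix a solution $u(s)$ of (\ref{newton}) in the ball. Put $e=u'/w$ and $u^\perp=u-(u\cdot e)e$, so that $M=w|u^\perp|$. A vector field $\zeta(s)$ is {\it normal} if $\zeta\cdot u'=0$. In this case $D\zeta$ denotes the component of $\zeta'$ orthogonal to $u'$. Let $F_\zeta$ be the derivative of $F$ in the direction $\zeta$, and define
$$
x=\nabla N\cdot\zeta,\qquad y=\zeta\cdot Fu',
$$
$$
{\cal Q}(\zeta)=|D\zeta|^2-\zeta\cdot FD\zeta+\nabla^2N(\zeta,\zeta)-\zeta\cdot F_\zeta u'-{3x^2-3xy+y^2\over w^2}.
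$$

\head{Lemma 2.} {\it (a) Let $\xi$ be the variation field of a family of solutions of (\ref{newton}) with the same $\alpha$, and let $\zeta$ be its normal part. Then $(\zeta\cdot\zeta')'={\cal Q}(\zeta)$.

(b) For a normal field $\zeta$ vanishing at the ends of the arc, $\int{\cal Q}(\zeta)\,ds$ is the second variation of the Maupertuis action}
$$
{\cal A}[u]=\int\big(\sqrt{2N(u)}\,|u'|+a(u)\cdot u'\big)ds .
$$

\noindent{\bf Proof of Lemma 2.} For a normal field, $u'\cdot\zeta'=-u''\cdot\zeta=y-x$. Hence
\begin{equation}\label{split}
|\zeta'|^2=|D\zeta|^2+{(y-x)^2\over w^2},\qquad\zeta\cdot F\zeta'=\zeta\cdot FD\zeta+{y(y-x)\over w^2}.
\end{equation}

(a) Both $\xi$ and $u'$ are annihilated by ${\cal J}\xi=\xi''+F\xi'+F_\xi u'-\nabla^2N\xi$. Writing $\xi=\zeta+\tau u'$, we get ${\cal J}\zeta=-\tau''u'-\tau'(u''+\nabla N)$. The linearized energy relation $u'\cdot\xi'=\nabla N\cdot\xi$ reads $\tau'w^2=2x-y$. Thus $\zeta\cdot{\cal J}\zeta=-(2x-y)^2/w^2$. Substituting this and (\ref{split}) in $(\zeta\cdot\zeta')'=|\zeta'|^2+\zeta\cdot\zeta''$ gives the claim.

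(b) The second derivative at $h=0$ of $\sqrt{2N(u+h\zeta)}\,|u'+h\zeta'|$ is
$$
|D\zeta|^2+\nabla^2N(\zeta,\zeta)+{-x^2+2x(y-x)\over w^2}.
$$
The first variation of $\int a\cdot u'$ is $-\int\zeta\cdot Fu'$, so its second variation is $-\int(\zeta\cdot F\zeta'+\zeta\cdot F_\zeta u')$. Add the two and use (\ref{split}).\hfill$\square$

\medskip
The following formula is the source of both the existence and the non-existence results.

\head{Proposition 1.} {\it Let $\zeta$ be normal, $\eta=w\zeta$ and $k=w'/w$. Then
\begin{equation}\label{QR}
{\cal Q}(\zeta)+(k|\zeta|^2)'={|D\eta|^2-\eta\cdot FD\eta+{\cal R}(\eta)\over w^2},
\end{equation}
where ${\cal R}$ is a quadratic form on the normal space, and}
\begin{equation}\label{curv}
\begin{split}
{\cal R}(\eta)={}&{2\alpha\beta\over w^2}|\eta|^2+{3\beta^2\over w^2}|u^\perp\wedge\eta|^2\\
&+4\theta\,(u\cdot u')(\eta\cdot Qe)(\eta\cdot\Omega e)+O(M+r^2)|\eta|^2 .
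\end{split}
\end{equation}

\noindent{\bf Proof of Proposition 1.} We have $D\eta=w(D\zeta+k\zeta)$. From $ww'=\nabla N\cdot u'$ we obtain
$$
k'-k^2=\nabla^2N(e,e)+w^{-2}\big(|\nabla N|^2-3(\nabla N\cdot e)^2-\nabla N\cdot Fu'\big).
$$
So (\ref{QR}) holds with ${\cal R}={\cal R}_1+{\cal R}_2+{\cal R}_3$, where
\begin{align*}
{\cal R}_1(\zeta)&=\nabla^2N(\zeta,\zeta)+\nabla^2N(e,e)|\zeta|^2+{\big(|\nabla N|^2-3(\nabla N\cdot e)^2\big)|\zeta|^2-3x^2\over w^2},\\
{\cal R}_2(\zeta)&={3xy-y^2-(\nabla N\cdot Fu')|\zeta|^2\over w^2},\qquad{\cal R}_3(\zeta)=-\zeta\cdot F_\zeta u'.
\end{align*}
Take $|\zeta|=1$, and recall that $\nabla N=\beta u+\nabla V$. By (\ref{basic}), the terms of ${\cal R}_1$ containing derivatives of $V$ are $O(r^2)$. The other terms add up to
$$
2\beta+{\beta^2\over w^2}\big(r-3(u\cdot e)^2-3(u\cdot\zeta)^2\big)={2\beta(w^2-\beta r)\over w^2}+{3\beta^2\over w^2}|u^\perp\wedge\zeta|^2 .
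$$
Here $w^2-\beta r=\alpha+2V$, and $\beta V/w^2=O(r^2)$.

In ${\cal R}_2$ we have $y=O(rw)$ and $x=\beta u^\perp\cdot\zeta+O(r^{5/2})$. Since $F$ is antisymmetric, $u\cdot Fu'=u^\perp\cdot Fu'=O(rM)$. Therefore
$$
{\cal R}_2=O\big(|\beta|rM/w^2+r^{7/2}/w+r^2\big)=O(M+r^2).
$$

To compute ${\cal R}_3$, consider a vector potential $(u\cdot Su)Gu$, with $S$ symmetric and $G$ antisymmetric. For it,
$$
F\xi=2(u\cdot Su)G\xi+2(u\cdot S\xi)Gu-2(\xi\cdot Gu)Su,
$$
$$
\zeta\cdot F_\zeta u'=6(u\cdot S\zeta)(\zeta\cdot Gu')+2(\zeta\cdot Su')(\zeta\cdot Gu)-2(u'\cdot Gu)(\zeta\cdot S\zeta).
$$
Substituting $u=(u\cdot e)e+u^\perp$, the last expression becomes
$$
8(u\cdot u')(\zeta\cdot Se)(\zeta\cdot Ge)+O(M).
$$
Our $a$ is the sum of two such potentials, with $(S,G)=({\cal I},J/2)$ and $(S,G)=(Q,-\theta\Omega/2)$. The first contributes only $O(M)$, because $\zeta\cdot e=0$. The second gives the term of (\ref{curv}) containing $\theta$.\hfill$\square$

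\section{The Hamilton-Jacobi equation: a complete integral}

Fix $\nu$, put $v=\nu/|\nu|$, and let $\rho=\eps R$. For $u_0\perp\nu$ with $r_0=|u_0|^2<\rho$, the condition $\K_\theta(u_0,\kappa v)=\mu(|\nu|^2-1)$ is
$$
{\kappa^2\over8}-\kappa\,v\cdot a(u_0)=2\alpha+r_0\big(E_\mu+T(\pi(u_0))\big).
$$
The right-hand side is positive by (\ref{basic}). Hence there is exactly one positive root $\kappa(u_0)$, and it is analytic in $u_0$ and in the parameters. Consider the solution with initial data $(u_0,\kappa(u_0)v)$. It is at its pericentre for $s=0$. Let $\Sigma_\nu$ be the connected open set of pairs $(u_0,s)$ such that this solution stays in $r<\rho$ between the times $0$ and $s$. Define $\Psi_\nu(u_0,s)=u(s)$ on $\Sigma_\nu$.

\head{Proposition 2.} {\it If $\eps\Lambda^\theta$ is smaller than an absolute constant, $\Psi_\nu$ is an analytic diffeomorphism of $\Sigma_\nu$ onto the ball $|u|^2<\rho$.}

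\head{Proof of Proposition 2.} Let $\xi(s)$ be the derivative of $u(s)$ with respect to $u_0$ in a direction $\xi_0\perp\nu$, $\xi_0\ne0$. Write $\xi=\zeta+\tau u'$ with $\zeta$ normal, and $\eta=w\zeta$. The differential of $\Psi_\nu$ is invertible if we show that $\eta$ never vanishes.

{\it The initial point.} At $s=0$ we have $u'=\frac14\kappa v-a$, hence
$$
u'\cdot v=(1+O(\eps))w,\qquad\tau=-{\xi_0\cdot a\over w^2}=O(r^{3/2}g^{-2})|\xi_0|,\qquad|\zeta|\ge{|\xi_0|\over2}.
$$
Moreover $\xi'=\kappa_1v-\partial a\,\xi_0$, with $\kappa_1=\frac14\nabla\kappa\cdot\xi_0$. The linearized energy relation gives
\begin{equation}\label{dkappa}
\kappa_1\,u'\cdot v=\nabla N\cdot\xi_0+u'\cdot\partial a\,\xi_0 .
\end{equation}
Since $\zeta\cdot v=-\tau\,u'\cdot v$ and $\zeta\cdot\zeta'=\zeta\cdot\xi'-\tau\,\zeta\cdot u''$, we find
$$
\zeta\cdot\zeta'=-\tau\big(\nabla N\cdot\xi_0+u'\cdot\partial a\,\xi_0+\zeta\cdot u''\big)-\zeta\cdot\partial a\,\xi_0=O(r)|\zeta|^2 .
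$$
We used $\sqrt r\,(|\nabla N|+|u''|+w|\partial a|)\le Cg^2$, which follows from (\ref{basic}). Also $k=\nabla V\cdot u'/w^2=O(r)$, because $u\cdot u'=0$. Thus the function $b=\zeta\cdot\zeta'+k|\zeta|^2=\eta\cdot\eta'/w^2$ satisfies
\begin{equation}\label{bdry}
|b(0)|\le C{r_0\over g_0^2}|\eta(0)|^2 .
\end{equation}

{\it Absence of focal points.} Suppose that $\eta(s_1)=0$ with $s_1>0$. Let $r_1,g_1$ be the values of $r,g$ at $s_1$, and put $I=\int_0^{s_1}|D\eta|^2/w^2$. Since $\eta\cdot\eta'=\eta\cdot D\eta$, the Cauchy-Schwarz inequality and (\ref{I1}) give
\begin{equation}\label{sup}
\max_{[0,s_1]}|\eta|^2\le I\int_0^{s_1}w^2\le C\sqrt{r_1}\,g_1\,I .
\end{equation}
By Lemma 2(a), $b'$ is the right-hand side of (\ref{QR}), and $b(s_1)=0$. We have $|\eta\cdot FD\eta|\le\frac12|D\eta|^2+Cr^2|\eta|^2$. In (\ref{curv}), the second term is nonnegative and the first is at least $-C\beta_-|\eta|^2$. Integrating $b'$ and using (\ref{bdry}), we obtain
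$$
{I\over2}\le C\Theta\max_{[0,s_1]}|\eta|^2,\qquad\Theta={r_0\over g_0^2}+\int_0^{s_1}{\beta_-+M+r^2+\theta\sqrt r\,g\over g^2}\,ds .
$$
The function $g$ is constant when $\beta<0$. So Lemma 1 gives
$$
\Theta\le C\Lambda^\theta{r_1\over g_1^2}+C\beta_-{\sqrt{r_1}\over g_1^3}.
$$
By (\ref{sup}) and (\ref{basic}),
$$
I\le C\Big(\Lambda^\theta{r_1^{3/2}\over g_1}+{\beta_-r_1\over g_1^2}\Big)I\le C\eps\Lambda^\theta I .
$$
For small $\eps\Lambda^\theta$ this forces $I=0$. Then $\eta(0)=0$ by (\ref{sup}), a contradiction. The case $s_1<0$ is the same.

{\it Global inversion.} The map $\Psi_\nu$ is proper. Indeed, if $|u(s)|^2\le\rho'<\rho$, then by Lemma 1 the whole arc from the pericentre lies in $r\le\rho'$, and $|s|\le2\sqrt{\rho/\alpha}$. A proper local diffeomorphism of a connected manifold into a ball is a covering, hence a diffeomorphism.\hfill$\square$

\head{Proof of Theorem 1.} Take $\eps=c/\Lambda^\theta$ with $c$ small, and define
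$$
W(\Psi_\nu(u_0,s),\nu)=\int_0^sU\cdot u'\,ds .
$$
By Proposition 2 and the analytic inverse function theorem, $W$ is analytic in $(u,\nu,E,\mu)$. For a variation $\delta$ of $u_0$, the quantity $U\cdot\delta u-\delta W$ vanishes at $s=0$, and its derivative in $s$ is $-\delta\K_\theta=0$. Hence $\partial W/\partial u=U$, and $W$ solves the equation in (\ref{HJ}).

By construction $W=0$ on $u\cdot\nu=0$, and $\partial W/\partial u=\sqrt{8\mu}\,\nu$ at $u=0$. The Hessian of $W$ at $u=0$ vanishes on $\nu^\perp\times\nu^\perp$. It also annihilates $\nu$, as one sees by differentiating the equation. This gives the expansion of $W$. For $\theta=1$, the complete integral of \cite{CG} solves the same non-characteristic Cauchy problem, with the same gradient at $0$. So the two functions coincide near $u=0$.

Now let $(u,U)$ be any point with $|u|^2<\rho_\theta$ and $-\mu/2<\K_\theta<\mu$, and let $(u_0,U_0)$ be its pericentre. We have $U_0\ne0$ by (\ref{basic}). Define the analytic function
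$$
\hat\nu(u,U)=\sqrt{1+\K_\theta(u,U)/\mu}\;{U_0\over|U_0|}.
$$
The point $(u,U)$ lies on one of the solutions used to define $\Psi_\nu$ if and only if $\nu=\hat\nu(u,U)$. So, for each $u$, the map $U\mapsto\hat\nu(u,U)$ is the inverse of $\nu\mapsto\partial W/\partial u$. The determinant in (\ref{HJ}) is therefore nonzero. It follows that $(u,U)\mapsto(n,\nu)$ is defined on the whole set, is canonical, and conjugates $\K_\theta$ to $\mu(|\nu|^2-1)$.

It remains to prove that this map is injective. Since $W$ vanishes on $u\cdot\nu=0$, its gradient in $(u,\nu)$ there is proportional to $(\nu,u)$. Thus $n=\kappa u_0/|\nu|$ at the pericentre, and along the orbit
\begin{equation}\label{n}
n={\kappa(u_0)\over|\nu|}\,u_0+2\mu s\,\nu .
\end{equation}
So $(n,\nu)$ determines $s$ and $\kappa(u_0)u_0$. Formula (\ref{dkappa}) with $\xi_0=u_0$ gives $\nabla\kappa\cdot u_0\ge-C\eps g_0$, while $\kappa\ge g_0$. Therefore $\kappa(u_0)|u_0|$ increases strictly along rays, and $u_0$ is determined as well.\hfill$\square$

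\head{Remark.} The Taylor coefficients of $W$ in $u$, which are computed iteratively as in \cite{CG}, still give $W$ in the whole ball. If $f(t)=\sum f_jt^j$ continues holomorphically along $[0,1]$, then $f(1)=\lim_{h\to0^+}\sum f_j/\Gamma(1+hj)$, see \cite[Theorem 32]{Ha}. By Theorem 1 this applies to $f(t)=W_\theta(tu,\nu)$ for $|u|^2<\rho_\theta$.

\section{The representation of the encounters by series}

\noindent{\bf Proof of Theorem 2.} Put $p=U/4$ and $G=\frac14\nabla(rT)$. The function $G$ is odd. It is holomorphic in the complex ball $|u|^2\le1/4$, and satisfies $|G(u)|\le C|u|^5$ there. For $\gamma\in\mathbb C$, let $z^\gamma(s)$ be the solution of
\begin{equation}\label{gamma}
u'=p-\gamma\,a(u),\qquad p'=\beta u+\gamma\,(\partial a)^Tp+\gamma^{-1/2}G(\gamma^{1/2}u)
\end{equation}
with initial value $z(0)$. These are Hamilton's equations rescaled by $\gamma^{1/2}$, and they are holomorphic in $\gamma$. So $z^1=z$, and $z^{(k)}$ is the coefficient of $\gamma^k$ in $z^\gamma$. The term $z^{(0)}$ solves $u'=p$, $p'=\beta u$. For $k\ge1$, $z^{(k)}$ solves the same system with zero initial value, forced by a polynomial in $z^{(0)},\dots,z^{(k-1)}$. This gives the recursion and the stated form of the terms.

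The estimates at $s=0$ are trivial. Fix $s_1>0$ before the exit time, and put
$$
\rho=r(s_1),\quad\eps={\rho\over R},\quad\omega={g(\rho)\over\sqrt\rho},\quad\|z\|^2=|u|^2+{|p|^2\over\omega^2}.
$$
By (\ref{basic}),
$$
\omega^2=\beta_++{\alpha\over\rho}\ge|\beta|,\qquad{\rho\over\omega}\le2\eps,\qquad|p(0)|^2\ge{\alpha\over2},\qquad\|z(0)\|^2\le3\rho .
$$
We claim that there are $s_0>0$ and an absolute constant $C_0$ such that
\begin{equation}\label{s0}
|u^{(0)}(s_0)|\ge2\sqrt\rho,\qquad\|z(0)\|\exp(\omega s_0)\le C_0\sqrt\rho .
\end{equation}
If $\beta<0$, then $|\beta|\le2\eps\omega^2$, and $s_0=4/\omega$ works because $u(0)\perp p(0)$. If $\beta=\lambda^2$ with $\lambda\ge0$, the same orthogonality gives
$$
|u^{(0)}(s)|^2=r_0\cosh^2\lambda s+|p(0)|^2\lambda^{-2}\sinh^2\lambda s,
$$
with the obvious meaning for $\lambda=0$. Let $s_0$ be the time at which this equals $4\rho$. Then $s_0\le\sqrt{8\rho/\alpha}$ and $\omega-\lambda\le\sqrt{\alpha/\rho}$, so $(\omega-\lambda)s_0\le3$. If $\omega s_0\le1$, the claim holds. Otherwise, the inequality $\sinh x\ge x\exp(x)/(1+2x)$ shows that both $\cosh\lambda s_0$ and $\omega\lambda^{-1}\sinh\lambda s_0$ are at least $\frac13\exp(\lambda s_0)$. Hence $\|z(0)\|\exp(\lambda s_0)\le6\sqrt\rho$, and (\ref{s0}) follows.

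As long as $|\gamma|\,\|z^\gamma\|^2\le1/4$, equations (\ref{gamma}) give
$$
\|z^\gamma\|'\le\Big(\omega+C|\gamma|\,\|z^\gamma\|^2+C{|\gamma|^2\over\omega}\|z^\gamma\|^4\Big)\|z^\gamma\| .
$$
Put $h(s)=\|z(0)\|\exp(\omega s)$. If $\|z^\gamma\|\le2h$ on $[0,s]\subset[0,s_0]$, integration and (\ref{s0}) yield
$$
\log{\|z^\gamma(s)\|\over h(s)}\le C\Big({|\gamma|\rho\over\omega}+{|\gamma|^2\rho^2\over\omega^2}\Big)\le C\big(|\gamma|\eps+|\gamma|^2\eps^2\big).
$$
We also have $|\gamma|\,\|z^\gamma\|^2\le4C_0^2|\gamma|\eps$, since $R\le1$. By continuity, there is an absolute $c_1>0$ such that, for $|\gamma|\le c_1/\eps$, the solution exists on $[0,s_0]$ and satisfies $\|z^\gamma\|\le2h$. Cauchy's estimates give
$$
\|z^{(k)}(s)\|\le2C_0\sqrt\rho\,(\eps/c_1)^k,\qquad0\le s\le s_0 .
$$
Choose $c\le c_1/2$ small. Then the series converges to $z(s)$ on $[0,s_0]$, and $|u(s_0)|\ge(2-C\eps)\sqrt\rho>\sqrt\rho$. Since $r\le\rho$ on $[0,s_1]$, we conclude that $s_1<s_0$. The bounds of the theorem follow, because $|u(s_1)|=\sqrt\rho$ and $|U(s_1)|\ge g(\rho)=\omega\sqrt\rho$.\hfill$\square$

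\medskip
The physical time $t=\int r\,ds$ and the action $W$ are obtained by integrating products of these series term by term. The representation is parametric. The pericentre data are analytic functions of the entrance data by Lemma 1, but we do not claim a uniformly convergent series for these functions.

\section{The optimality of the domains}

\noindent{\bf Proof of Theorem 3(i).} If $3R\ge1$, the ball contains points lying over the other primary. Near them $T\to+\infty$, which is incompatible with a continuous gradient of $W$.

Let $3R<1$, so that $R=R_*$. Take a critical point $u$ of the restriction of $W$ to the circle $\pi^{-1}(0,0,3R)$, and put $U=\partial W/\partial u$. Then $l(u,U)=0$, so $\K_\theta=\K_1$ at $(u,U)$. By (\ref{a1}), the vector potential of $\K_1$ vanishes there. Hence
$$
\K_\theta(u,U)\ge-3R\Big(E_\mu+{\mu\over3R}+T(0,0,3R)\Big).
$$
Convexity of $(1+x)^{-1/2}$ on $[0,1]$ gives
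$$
T(0,0,3R)\le-(1-\mu)(1-2^{-1/2})\,9R^2\le-2(1-\mu)R^2 .
$$
Moreover $E_\mu+\mu/(3R)=R^2-2\mu/(3R)\le R^2-2\mu R^2$. Therefore $\K_\theta(u,U)\ge3R^3>0$, a contradiction.\hfill$\square$

\head{Proof of Theorem 3(ii).} Fix $E>-3/2$ and $B>0$, and put $\rho=B/\log(1/\mu)$. As $\mu\to0$, the numbers $\beta=\lambda^2$ and $R$ have positive limits. So the results of Sections 2, 3 and 5 apply in $r\le\rho$, with $\eps\to0$. In this proof constants may depend on $E$ but not on $B$, and $o(1)$ refers to $\mu\to0$, uniformly along the orbit considered.

{\it Orbits must minimize the action.} Suppose that $\K_1$ has a complete integral $W$ in $r<\rho$, and take $|\nu|=1$, $\alpha=\mu/2$. For each $u$, the map $\nu\mapsto\partial W/\partial u$ is a local diffeomorphism from the unit sphere to the sphere $\{U:|U/4-a|^2=2N\}$. It is therefore onto. Since the graph of $\partial W/\partial u$ is invariant, every arc of orbit with $\K_1=0$ in the ball lies on such a graph. For any curve in the ball we have ${\cal A}\ge\frac14\int dW$, with equality for this arc. So the arc minimizes ${\cal A}$ among the curves in the ball with the same ends. By Lemma 2(b), $\int{\cal Q}(\zeta)\ge0$ for all normal fields $\zeta$ vanishing at the ends. We construct a field which violates this inequality.

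{\it The orbit.} Let $f_1=(1,0,0,0)$ and $f_2=-(0,1,0,1)/\sqrt2$, and let $\Pi$ be their span. Then
\begin{equation}\label{ff}
f_1\cdot Qf_1=f_1\cdot Qf_2=0,\qquad f_2\cdot Qf_2=1,\qquad f_1\cdot\Omega f_2=1/\sqrt2 .
\end{equation}
Take the orbit on $\K_1=0$ with $u(0)=\sqrt{r_0}f_1$, $r_0=\mu^{1/3}$, and $U(0)=\kappa f_2$, $\kappa>0$. Along it $w^2=\beta r(1+o(1))$, and $\kappa/4=\lambda\sqrt{r_0}(1+o(1))$. By Theorem 2, while $r<\rho$, the vectors $u,u'$ differ by $O(r^{3/2})$ from $u^{(0)}$ and its derivative, which lie in $\Pi$. In particular
\begin{align*}
u&=\sqrt{r_0}\,(\cosh\lambda s\,f_1+\sinh\lambda s\,f_2)+o(1)\sqrt r,\\
u'&=\lambda\sqrt{r_0}\,(\sinh\lambda s\,f_1+\cosh\lambda s\,f_2)+o(1)\sqrt r,
\end{align*}
and $r=r_0\cosh(2\lambda s)(1+o(1))$.

Let $f(s)$ be the unit vector of $\Pi$ orthogonal to $u'(s)$, chosen continuously with $f(0)=f_1$. Then
$$
f={\cosh\lambda s\,f_1-\sinh\lambda s\,f_2\over\sqrt{\cosh2\lambda s}}+o(1).
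$$
The derivative $f'$ is $O(1)$, since $u''=O(w)$. It is parallel to the projection of $e$ on $\Pi$, which differs from $e$ by $O(r)$. Hence $Df=O(r)$. Also $|u^\perp\wedge f|=O(r^{3/2})$, since this is the distance of $u$ from the span of $e$ and $f$. By (\ref{ff}),
$$
{u\cdot u'\over w^2}={\tanh2\lambda s\over\lambda}+o(1),\quad f\cdot Qe=-{\tanh2\lambda s\over2}+o(1),\quad f\cdot\Omega e={1\over\sqrt2}+o(1).
$$

{\it The test field.} Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\phi=\chi(r/\rho)$, $\eta=\phi f$ and $\zeta=\eta/w$. Lemma 1 gives
$$
\int r\,ds\le C\rho,\qquad\int{M+r^2\over w^2}\,ds\le C,\qquad\int{\alpha\beta\over w^4}\,ds\le{C\mu\over r_0^2}=o(1).
$$
Furthermore $|D\eta|^2=\phi'^2+O(r^2)$, $\eta\cdot FD\eta=O(r^2)$ and $\phi'^2/w^2\le Cr/\rho^2$. Proposition 1 therefore yields
$$
\int{\cal Q}(\zeta)\,ds\le{C\over\rho}-\int\phi^2\Big({\sqrt2\over\lambda}\tanh^22\lambda s+o(1)\Big)ds .
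$$
The time intervals where $r\le\rho/4$ and where $r\le\rho/2$ both have length
$$
{1\over\lambda}\log{\rho\over r_0}+O(1)=\Big({1\over3\lambda}+o(1)\Big)\log{1\over\mu}.
$$
Consequently
$$
\int{\cal Q}(\zeta)\,ds\le\Big({C\over B}-{\sqrt2\over3\beta}+o(1)\Big)\log{1\over\mu},
$$
which is negative if $B$ is large and $\mu$ is small.\hfill$\square$

\head{Proof of Theorem 3(iii).} At $u=(u_1,0,0,0)$ we have $\partial W/\partial u=\kappa\nu$ and $a=\frac12u_1^3\nu$, for both values of $\theta$. Equation (\ref{HJ}) becomes
$$
(\kappa-2u_1^3)^2=8\Delta(u_1^2),\qquad\Delta(x)=\mu+E_\mu x+{x^3\over2}+(1-\mu){x^3\over1+x}.
$$
We have $\Delta'>0$ on $(-1,0]$, and $\Delta(-\mu/E_\mu)<0<\Delta(0)$. So $\Delta(u_1^2)$ has a simple, purely imaginary zero in the disc $|u_1|^2<\mu/E_\mu$. It cannot be the square of a holomorphic function in that disc.\hfill$\square$

\section{The first integrals in the Cartesian variables}

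\noindent{\bf Proof of Theorem 4.} {\it Convexity.} In terms of the Legendre polynomials $L_j$,
$$
T=(1-\mu)\sum_{j\ge2}r^jL_j(-X/r),\qquad L_2\ge-{1\over2},\quad|L_j|\le1 .
$$
For $r\le1/5$ this gives
$$
T\ge-r^2\Big({1\over2}+{r\over1-r}\Big)\ge-{3\over4}r^2,\qquad q\cdot\nabla T\ge-r^2\Big(1+{r(3-2r)\over(1-r)^2}\Big)\ge-2r^2 .
$$
We insert the first bound and $2|XP_Y-YP_X|\le\frac13|P|^2+3r^2$ in the relation $H=E$, and obtain
$$
|P|^2\ge{3\over2}\Big(E_\mu+{\mu\over r}\Big)-{27\over8}r^2 .
$$
In particular $P\ne0$ in ${\cal B}$, and
\begin{equation}\label{virial}
\{q\cdot P,H\}=|P|^2-{\mu\over r}+q\cdot\nabla T\ge{1\over2}\Big(3E_\mu+{\mu\over r}-11r^2\Big)>0 .
\end{equation}

For fixed $E$, the inequalities defining ${\cal B}$ have the form $0<r<\sigma$. Lift a point of ${\cal B}$ by (\ref{proj}) to the set $\K_1=l=0$; locally this can be done analytically. Since $r'=q\cdot P$, inequality (\ref{virial}) gives
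$$
r''\ge{1\over2}(\mu+3E_\mu r-11r^3).
$$
This also holds at $u=0$, where $r''=\mu$. The right-hand side has a positive minimum on each interval $[0,\sigma']$ with $\sigma'<\sigma$. So, as in Lemma 1, the orbit has a unique pericentre $(u_0,U_0)$ in $r<\sigma$, which depends analytically on the initial point. Here $U_0\ne0$, because $P\ne0$ in ${\cal B}$ and $|U_0|^2=8\mu$ if $u_0=0$.

{\it The integrals.} Let $\pi(u,U)$ denote the first three components of $A(u)U$. This is the symmetric bilinear map which polarizes $\pi$. Define
$$
{\cal D}=-{\pi(U_0)\over|U_0|^2},\qquad{\cal N}={1\over2}\,{\cal D}\times\pi(u_0,U_0).
$$
These functions are invariant under the circle action, so they do not depend on the lift. They are analytic first integrals on ${\cal B}$, with $|{\cal D}|=1$ and ${\cal N}\cdot{\cal D}=0$.

If $u_0\ne0$, the vectors $u_0,\Omega u_0,U_0,\Omega U_0$ form an orthogonal basis. The components of $\pi$ are traceless quadratic forms, and $\pi\circ\Omega=\pi$. Computing the traces in this basis gives $\pi(u_0)/|u_0|^2={\cal D}$. Therefore, on the hypersurface $q\cdot P=0$,
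$$
{\cal D}=q/|q|,\qquad{\cal N}=q\times P .
$$

{\it The Poisson brackets.} Near this hypersurface, the components of ${\cal D}$ and ${\cal N}$ differ from those of $q/|q|$ and $q\times P$ by multiples of $q\cdot P$. The components of $q/|q|$ and $q\times P$ commute with $q\cdot P$, and they satisfy (\ref{e3}). Hence (\ref{e3}) holds on the hypersurface. Both sides of (\ref{e3}) are first integrals, so it holds on all the orbits with $u_0\ne0$. The remaining points of ${\cal B}$ are parametrized by $E$, $s$ and the direction of $U_0$. These are five parameters, so such points form a null set, and (\ref{e3}) holds everywhere by continuity.

The manifold $\{|{\cal D}|=1,\ {\cal N}\cdot{\cal D}=0\}$ with the brackets (\ref{e3}) is the symplectic manifold $T^*S^2$. For local coordinates $I_1,\dots,I_4$ on it, the matrix $\{I_i,I_j\}$ is invertible. Since $\{H,I_j\}=0$, and $dH\ne0$ by (\ref{virial}), the differentials $dH,dI_1,\dots,dI_4$ are independent at every point of ${\cal B}$. Finally, $|{\cal N}|^2$ and ${\cal N}_Z$ commute, and are independent on an open dense subset of $T^*S^2$. This gives the last assertion.\hfill$\square$

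\begin{thebibliography}{99}
\bibitem{As} V. Assenza, Magnetic curvature and existence of a closed magnetic geodesic on low energy levels, arXiv:2309.03159.
\bibitem{AT} V. Assenza, G. Testolina, Electromagnetic curvature via Jacobi-Maupertuis and beyond, arXiv:2510.27514.
\bibitem{BM} S. Bolotin, R.S. MacKay, Nonplanar second species periodic and chaotic trajectories for the circular restricted three-body problem, Celest. Mech. Dyn. Astron. 94 (2006), 433--449.
\bibitem{BN} S. Bolotin, P. Negrini, Variational approach to second species periodic solutions of Poincar\'e of the 3 body problem, arXiv:1104.2288.
\bibitem{CG} F. Cardin, M. Guzzo, Integrability of close encounters in the spatial restricted three-body problem, Commun. Contemp. Math., DOI 10.1142/S0219199721500401; arXiv:1809.01257.
\bibitem{FNS} J. Font, A. Nunes, C. Sim\'o, Consecutive quasi-collisions in the planar circular RTBP, Nonlinearity 15 (2002), 115--142.
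\bibitem{GKZ} M. Guardia, V. Kaloshin, J. Zhang, Asymptotic density of collision orbits in the restricted circular planar 3 body problem, arXiv:1805.00800.
\bibitem{G} M. Guzzo, Parametric approximations of fast close encounters of the planar three-body problem as arcs of a focus-focus dynamics, Nonlinearity 37 (2024), 105011.
\bibitem{Ha} G.H. Hardy, Divergent Series, Clarendon Press, Oxford, 1949.
\bibitem{Hen} J. Henrard, On Poincar\'e's second species solutions, Celestial Mech. 21 (1980), 83--97.
\bibitem{KK} M. Klein, A. Knauf, Classical Planar Scattering by Coulombic Potentials, Lecture Notes in Physics m13, Springer, 1992.
\bibitem{Kn} A. Knauf, The $n$-centre problem of celestial mechanics for large energies, J. Eur. Math. Soc. 4 (2002), 1--114.
\bibitem{KnKr} A. Knauf, M. Krapf, The non-trapping degree of scattering, arXiv:0706.3124.
\bibitem{KS} P. Kustaanheimo, E. Stiefel, Perturbation theory of Kepler motion based on spinor regularization, J. Reine Angew. Math. 218 (1965), 204--219.
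\bibitem{LC} T. Levi-Civita, Sur la r\'esolution qualitative du probl\`eme restreint des trois corps, Acta Math. 30 (1906), 305--327.
\end{thebibliography}

\end{document}
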